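# Twist Elasticity beyond the Geometric Phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** The geometric phase gives the free energy of a twisted Worm Like Chain (WLC) when end rotations that differ by $4\pi$ are identified. We remove this identification, using the nonlocal Călugăreanu–White writhe with no local approximation and no cutoff. For every stretching force, zero included, we prove that the writhe has finite variance and becomes Gaussian in long molecules. The free energy is then quadratic over the thermal range of link, and summing over rotations by $4\pi$ returns the known periodic solution. We derive an exact formula for the torsional stiffness in terms of the two point propagator of the chain. At zero force it reduces to integrals of continued fractions.

---

When one end of a slack cord is turned, some of the turning twists the cord and the rest throws it into coils. A DNA molecule held by a magnetic bead does the same, and thermal coiling softens it in torsion. We consider a molecule of length $L$, with bend and twist persistence lengths $L_{BP}$ and $L_{TP}$, pulled by a force $F$. We write $\alpha=L_{BP}/L_{TP}>0$, $\beta=L/L_{BP}$ and $f=FL_{BP}/k_BT$.

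Samuel and Sinha [1] observed that a molecule which can pass around its end, or through itself, sheds rotations of $4\pi$. They showed that its free energy has period $4\pi$, computed it, and related it to the geometric phase. Now imagine a long straight wire fixed to each end, and forbid crossings, so that every turn of the bead counts. The conserved quantity is a real number, the link, which the geometric phase sees only modulo two turns. Our aim is to find the distribution of the link itself. For a long molecule this carries all the twist elasticity, because the periodic free energy becomes flat.

The obstacle is that link is twist plus writhe, and writhe is a double integral along the curve [2]. Analytic theories replace it by Fuller's single integral, which is correct only modulo two turns. Moroz and Nelson [3] obtained the stiffness at high force in this way. Bouchiat and Mézard [4] treated low forces, but found an infinite variance and had to introduce a cutoff. The replacement has been defended in energy dominated regimes [5] and criticised in general [6]. The work closest to ours is that of Rossetto and Maggs [7], who simulated the true writhe. They found a finite continuum limit, a variance proportional to $L$ and an approach to a Gaussian, and gave a scaling argument for the growth with $L$. Earlier estimates of this kind appear in [8]. We know of no proof of these properties and no exact expression for the coefficient. We supply both, at every force.

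After defining the model we bound its propagator and use the bounds to construct the writhe scale by scale. We then obtain the torque-twist relation of a long molecule and the formula for its stiffness. Pure twist serves as an explicit case.

***WLC model:*** Lengths are in units of $L_{BP}$. The molecule is a curve $\mathbf r(s)$, $0\le s\le\beta$, with $\beta\ge1$. Its unit tangent $\mathbf t(s)$ is clamped along the force at both ends, $\mathbf t(0)=\mathbf t(\beta)=\hat z$. The bending energy makes $\mathbf t(s)$ a Brownian motion on the sphere with generator $\frac12\Delta$, and the force adds the weight $\exp(f\int t_z\,ds)$. The total twist angle $T$ is an independent Gaussian of variance $\alpha\beta$.

Let $u>0$ be the ground state of $-\frac12\Delta-ft_z$, with energy $E_0$, normalised so that $d\nu=u^2d\Omega/4\pi$ is a probability measure. The *clamped chain* is the diffusion with generator
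$$\mathcal L=\tfrac12\Delta+\nabla\ln u\cdot\nabla ,$$
conditioned on its end tangents. The same diffusion, started from $\nu$ and not conditioned, will be called the *equilibrium chain*. It is reversible.

Below, $C$ and $c$ are positive constants, uniform for $f$ in a bounded range. We use the standard bounds on the heat kernel of $\mathcal L$ with respect to $\nu$:
$$p_s\le C(1+1/s);\qquad p_s\ge c\ \text{ and }\ p_s=1+O(e^{-cs})\quad(s\ge1).\tag{1}$$
Over a short length $\ell$, the tangent moves by more than $y$ with probability at most $Ce^{-cy^2/\ell}$. This holds for the clamped chain too. Indeed, by (1), its law on the first or last two thirds of its length is at most $C$ times that of the diffusion started from that end.

As in [7], we extend the molecule by two straight rays parallel to $\hat z$. The writhe angle of the extended curve, $2\pi$ times its writhe, is
$$W=\iint_{s'<s}K\big(\mathbf r(s)-\mathbf r(s'),\mathbf t(s),\mathbf t(s')\big)\,ds'ds,\qquad K(\mathbf x,\mathbf t,\mathbf t')=\frac{\mathbf x\cdot(\mathbf t\times\mathbf t')}{|\mathbf x|^3}.\tag{2}$$
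We write $W[a,b]$ for the same integral restricted to $a<s'<s<b$. The link angle is $\chi=T+W$. Its probability density $P(\chi)$ is the normalised partition function at fixed link, and the torque in units of $k_BT$ is $-\partial_\chi\ln P$. As in [1,3,4], the chain has no thickness and its knot type is not restricted.

The tangent is not differentiable, so the existence of (2) needs proof. Let $K_\epsilon$ be $K$ smoothed in $\mathbf x$ by a Gaussian of width $\epsilon$:
$$K_\epsilon=-\frac{i}{2\pi^2}\int d^3k\;e^{i\mathbf k\cdot\mathbf x-\epsilon^2k^2/2}\;\frac{\mathbf k\cdot(\mathbf t\times\mathbf t')}{k^2}.\tag{3}$$
It is smooth and bounded, and $|K_\epsilon|\le|K|$ by Newton's shell theorem. We shall obtain $W$ as the mean square limit for $\epsilon\to0$.

***Propagator:*** Put $H=-\mathcal L-i\mathbf k\cdot\mathbf t$ and $U_s=e^{-sH}$. Then $U_sg$ is the average of $e^{i\mathbf k\cdot(\mathbf r(s)-\mathbf r(0))}g(\mathbf t(s))$ at given $\mathbf t(0)$. We use Wei's theorem [9]: an m-accretive operator $H$ on a Hilbert space satisfies $\|e^{-sH}\|\le e^{\pi/2-s\Psi}$, where $\Psi$ is the infimum of $\|(H-i\lambda)g\|$ over real $\lambda$ and unit vectors $g$ in its domain. Our $H$ is m-accretive on $L^2(\nu)$. We bound $\Psi$ by a method familiar from mixing in shear flows [9,10].

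Let $\|g\|=1$, $\rho=\|(H-i\lambda)g\|$ and $b=(\mathbf k\cdot\mathbf t+\lambda)/k$, so that $|\nabla b|\le1$. The real part of $(g,(H-i\lambda)g)$ and the imaginary part of $(bg,(H-i\lambda)g)$ give
$$\|\nabla g\|^2\le2\rho,\qquad k\|bg\|^2\le\rho\|bg\|+\tfrac12\|\nabla g\| .$$
The band $|b|<\delta$ has measure at most $C\delta$. Ladyzhenskaya's inequality $\|g\|_4^2\le C(1+\|\nabla g\|)$ therefore gives
$$1\le\delta^{-2}\|bg\|^2+C\sqrt{\delta(1+\rho)} .$$
Taking $\delta=c/(1+\rho)$ yields $\|bg\|\ge c/(1+\rho)$, and hence $k\le C\sqrt\rho\,(1+\rho)^2$. Thus $\Psi\ge c\min(k^2,k^{2/5})$.

Split $U_s$ into three equal factors, and bound the kernels of the outer two by the heat kernel. The result is
$$|U_s(\mathbf t,\mathbf t')|\le C(1+1/s)\exp[-cs\min(k^2,k^{2/5})].\tag{4}$$
Let $p_s(\mathbf x;\mathbf t,\mathbf t')$ be the joint density of displacement and final tangent. Fourier inversion of (4) gives
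$$p_s(\mathbf x;\mathbf t,\mathbf t')\le\bar p(s)\equiv C\max(s^{-3/2},s^{-9}).\tag{5}$$

Next consider a piece of length at most $\ell$, with any initial tangent. Define $\mathbf J=\int\mathbf t\,e^{i\mathbf k\cdot\mathbf r}ds$, and let $\mathbf J_\perp$ be its part perpendicular to $\hat z$. With a bar for the average over directions of $\mathbf k$, we claim that
$$\langle|\mathbf J_\perp|^2\rangle\le\frac{C\ell}{(1+k)^{1/3}},\qquad
\overline{\langle|\mathbf J|^2\rangle}\le\begin{cases}C\min(\ell^2,\ell/k),&k\le1,\\ C\ell k^{-5/6},&k\ge1.\end{cases}\tag{6}$$
For real $g$ with $|g|\le1$, the Markov property and (4) give
$$\Big\langle\Big|\int g\,e^{i\mathbf k\cdot\mathbf r}ds\Big|^2\Big\rangle=2\,\mathrm{Re}\iint_{s'<s}\big\langle(g\,U_{s-s'}g)(\mathbf t(s'))\big\rangle\le C\ell\max(k^{-2},k^{-1/3}).\tag{7}$$
For $k\ge1$ we have used that separations $\sigma=s-s'>k^{-1/3}$ contribute less than $\ell$ times any inverse power of $k$. This proves the first claim for $k\ge1$.

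For the second claim at $k\ge1$, the angular average replaces $e^{i\mathbf k\cdot\mathbf x}$ by $\sin(k|\mathbf x|)/k|\mathbf x|$. When $\sigma\le k^{-1/3}$, we have $|\mathbf x|\ge\sigma/2$ except with probability $Ce^{-ck^{1/3}}$. Integrating $\min(1,2/k\sigma)$ then gives at most $C\ell(1+\ln k)/k$, which suffices.

For $k\le1$ we may assume $\ell\ge1$, since $|\mathbf J|\le\ell$. As $\mathbf t_\perp$ has zero mean, there is a smooth $\mathbf q$ with $-\mathcal L\mathbf q=\mathbf t_\perp$. Itô's formula for $\mathbf q\,e^{i\mathbf k\cdot\mathbf r}$ writes $\mathbf J_\perp$ as the sum of a bounded end term, a martingale of variance $O(\ell)$, and $i\int(\mathbf k\cdot\mathbf t)\,\mathbf q\,e^{i\mathbf k\cdot\mathbf r}ds$. By (7) the last term also has mean square $O(\ell)$. This proves the first claim.

Finally, $\mathbf k\cdot\mathbf J$ is the integral of a total derivative, so $|k_zJ_z|\le2+k|\mathbf J_\perp|$. With (7) this gives
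$$\langle|J_z|^2\rangle\le C\min\big[\ell^2,\ \ell/k^2,\ (1+k^2\ell)/k_z^2\big].$$
The angular average of $\min(A^2,B^2/k_z^2)$ is at most $2AB/k$. Use the first and third entries when $k^2\ell\le1$, and the second and third otherwise. Both choices give $C\ell/k$, which completes (6). A straight piece of a ray also obeys (6), since it has $\mathbf J_\perp=0$ and $|J_z|\le\min(\ell,2/|k_z|)$.

***Writhe, scale by scale:*** We borrow the dyadic decomposition used for self-intersections of Brownian paths [11]. Take nested grids whose meshes differ by factors of two. When the rays are included we use meshes $\beta2^{-m}$, $m\ge0$, with a node at $s=0$. For $W[a,b]$ any grid is allowed, with cells truncated at $a$ and $b$.

Let $D_\ell$ be the set of $s'<s$ whose cells in the grid of mesh $\ell$ have indices differing by at least three. Then $D_\ell\setminus D_{2\ell}$ is a union of *pairs* of cells. The two cells of a pair are separated by a gap of two to four cells, and so lie in a *window* of at most six. Let $Y$ be the integral of $K_\epsilon$ over one pair. We show that, for both chains and uniformly in $\epsilon\ge0$,
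$$\langle Y^2\rangle\le C\min(\ell^2,\ell^{2/3}).\tag{8}$$

If both cells are on rays, $Y=0$. If one is on the molecule and the whole gap is on a ray, the cells are at least $\ell$ apart in space, and $|Y|\le1$.

In all other cases the gap contains a length at least $\ell$ of the molecule. Replace the propagator across that part by its bound $\bar p(\ell)$. The two cells become independent, and their relative displacement is integrated over all space. For the clamped chain, each side is now a diffusion run inward from its end, and the normalisation is bounded below by (1). Parseval's identity, (3) and (6) give
$$\langle Y^2\rangle\le C\bar p(\ell)\int\frac{d^3k}{k^2}\Big[\langle|\mathbf J_{1\perp}|^2\rangle\langle|\mathbf J_2|^2\rangle+\langle|\mathbf J_1|^2\rangle\langle|\mathbf J_{2\perp}|^2\rangle\Big]\le C\bar p(\ell)\,\ell^2\ln(2+\ell).\tag{9}$$
One factor in each term is transverse because $\hat z\times\hat z=0$. This proves (8) when $\ell$ is bounded away from zero. Dominated convergence also shows that each $Y$ converges in mean square as $\epsilon\to0$.

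For small $\ell$, let $\omega$ be the largest difference between two tangents in the window. If $\omega\le\frac12$, then $|K|\le8\omega^2/(s-s')^2$, so $|Y|\le2\omega^2$. This event contributes $O(\ell^2)$ to $\langle Y^2\rangle$.

The opposite event has probability at most $Ce^{-c/\ell}$. This settles the case in which $|Y|\le1$. In the other cases, split the integral (3) at $k=M$. The part of $Y$ from $k<M$ is at most $C\ell^2M^2$ in every configuration. By the argument for (9), the part from $k>M$ has mean square at most $C\ell^{-7}M^{-1/6}$. With $M=\ell^{-54}$ the event contributes at most $C\ell^4M^4e^{-c/\ell}+C\ell^2=O(\ell^2)$. This proves (8).

To add up the pairs we use mirror symmetry. Let a window begin at $s=a$. Reflect all later tangents in a plane containing $\hat z$ and $\mathbf t(a)$. This preserves their conditional law and reverses the sign of $Y$. Hence $Y$ has zero mean given the chain before $a$, and pairs with disjoint windows are uncorrelated. Each window overlaps only a bounded number of others. Writing rms for root mean square, any $N$ pairs of one mesh therefore satisfy
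$$\mathrm{rms}\Big(\sum Y\Big)\le C\sqrt N\,\min(\ell,\ell^{1/3}).\tag{10}$$

Each mesh $\ell\le\beta$ has $O(\beta/\ell)$ nonzero pairs, of which $O(1)$ involve a ray. The region $D_\beta$ contributes at most $2\beta\int_\beta^\infty y^{-2}dy=2$. Summing (10) over meshes shows that $W$ and $W[a,b]$ exist as mean square limits. They do not depend on the grid, because the smoothed integrals do not. Moreover,
$$\langle W[a,b]^2\rangle\le C(b-a),\qquad \mathrm{rms}\big(W-W[0,\beta]\big)\le C\beta^{1/3}.\tag{11}$$

For smooth curves, $W$ equals the solid angle enclosed by $\mathbf t(s)$, modulo $4\pi$ [2]. We check that this survives for the WLC. The extended curve is almost surely simple, since the relative displacements for which two cells meet form a set of zero volume. The form $K\,ds'ds$ is the area swept by the direction of the chord $\mathbf r(s)-\mathbf r(s')$, which tends to $\hat z$ at infinity. By Stokes' theorem, the integral over $D_\ell$ equals, modulo $4\pi$, the solid angle traced by this direction along the staircase boundary of $D_\ell$.

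Compare that curve with the geodesic polygon through the points $\mathbf t(n\ell)$. With probability tending to one as $\ell\to0$, every window has $\omega\le\frac12$. The two solid angles then differ by $O(\beta/\ell)$ small signed areas. Each is $O(\omega^2)$, depends on one window, and is odd under the reflection. Set it to zero when $\omega>\frac12$. As in (10), the sum has mean square $O(\beta\ell)$, which tends to zero. The solid angle of the polygon tends to the geometric twist of [1].

Thus $\chi$ agrees modulo $4\pi$ with the end rotation $\psi$ of [1]. The partition function found there for aligned ends, once normalised, is
$$Z(\psi)=\sum_{n=-\infty}^{\infty}P(\psi+4\pi n).\tag{12}$$
We have reached our *first main result*: at every force, the continuum WLC has a link distribution $P$ of finite variance, and the $4\pi$ periodic solution is its periodisation. The Fourier coefficients $\langle e^{in\chi/2}\rangle$ of $Z$ are at most $e^{-\alpha\beta n^2/8}$ in modulus, so $Z$ flattens exponentially with length. We now find what $P$ does.

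***Long molecules:*** Let $V(\beta)=\langle W[0,\beta]^2\rangle$ for the equilibrium chain. Cut $[0,\beta]$ into pieces of length $\ell$, $1\le\ell\le\beta$, the last possibly shorter. Let $W_i$ be their separate writhe angles.

The difference $W[0,\beta]-\sum W_i$ consists of the pairs not contained in one piece. There are $O(\beta/\ell')$ of these at each mesh $\ell'\ge\ell$, and $O(\beta/\ell)$ at each finer mesh. By (10), both chains obey
$$\mathrm{rms}\Big(W[0,\beta]-\sum_iW_i\Big)\le C\sqrt\beta\;\ell^{-1/6}.\tag{13}$$

By reflection, the $W_i$ are martingale differences. In equilibrium their sum has variance $(\beta/\ell)V(\ell)+O(\ell)$. All limit points of $\sqrt{V(\beta)/\beta}$ therefore lie within $C\ell^{-1/6}$ of $\sqrt{V(\ell)/\ell}$. Since $\ell$ is arbitrary, the limit exists:
$$w(f)=\lim_{\beta\to\infty}\frac{V(\beta)}{\beta},\qquad\Big|w(f)-\frac{V(\ell)}{\ell}\Big|\le C\ell^{-1/6}.\tag{14}$$
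Each $V(\ell)$ is continuous in $f$ and the bound is locally uniform. So $w$ is continuous, also at $f=0$.

In equilibrium the $W_i$ of full length form a stationary ergodic sequence. The Billingsley–Ibragimov theorem [12] states that such a sequence of square integrable martingale differences obeys the central limit theorem. Hence $\sum W_i/\sqrt\beta$ tends to a Gaussian of variance $V(\ell)/\ell$.

The same holds for the clamped chain. By (1), its law on $[\ln\beta,\beta-\ln\beta]$ has density $1+o(1)$ relative to equilibrium. The remaining pieces add only $O(\ell+\ln\beta)$ to the variance. Now let $\ell\to\infty$ and use (11) and (13). It follows that $\langle W^2\rangle/\beta\to w$, and that $W/\sqrt\beta$ tends to a Gaussian of variance $w$.

Adding $T$ multiplies the characteristic function, at argument $y$, by $e^{-\alpha y^2/2}$. By dominated convergence, the density of $\chi/\sqrt\beta$ and all its derivatives converge uniformly to those of a Gaussian of variance $\alpha+w$. For any fixed $R$, uniformly in $|\chi|\le R\sqrt\beta$,
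$$-\ln\frac{P(\chi)}{P(0)}=\frac{\chi^2}{2\beta\,[\alpha+w(f)]}+o(1),\qquad -\partial_\chi\ln P=\frac{\chi}{\beta\,[\alpha+w(f)]}+o(\beta^{-1/2}).\tag{15}$$
This torque-twist relation, valid for every $f\ge0$, is our *second main result*. Its range covers a number of $4\pi$ periods that grows as $\sqrt\beta$. The molecule behaves as a torsion spring with effective twist persistence length
$$\frac1{L_{\rm eff}}=\frac1{L_{TP}}+\frac{w(f)}{L_{BP}}.\tag{16}$$

***Torsional stiffness:*** Squaring (2) gives a correlation of four points on the chain. We reduce it to two by using the martingale representation of a Brownian functional [13] twice, first forward and then backward along the equilibrium chain.

Let $\partial$ be the gradient in $\mathbf x$, and let $\nabla,\nabla'$ be the gradients on the sphere in $\mathbf t,\mathbf t'$. Define the commuting operators $\mathcal A=\mathcal L+\mathbf t\cdot\partial$ and $\mathcal A'=\mathcal L'+\mathbf t'\cdot\partial$. The first advances the point $s$ in (2), and the second moves $s'$ backward. Put
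$$\phi_a=\int_0^ae^{\sigma\mathcal A}K_\epsilon\,d\sigma,\qquad\Phi_{a,b}=\int_0^be^{\sigma\mathcal A'}\phi_a\,d\sigma .$$
Thus $\Phi_{a,b}$ is the mean Gauss integral between a strand of length $a$ grown forward from $\mathbf x$ and a strand of length $b$ grown backward from the origin. By (3),
$$\Phi_{a,b}=-\frac{i}{2\pi^2}\int d^3k\;e^{i\mathbf k\cdot\mathbf x-\epsilon^2k^2/2}\;\frac{\mathbf k\cdot[\mathbf v_a(\mathbf t)\times\mathbf v_b(\mathbf t')]}{k^2},\qquad\mathbf v_a=\int_0^aU_\sigma\mathbf t\;d\sigma.\tag{17}$$
In what follows, these functions are evaluated at $(\mathbf r(s)-\mathbf r(s'),\mathbf t(s),\mathbf t(s'))$ after differentiation.

Given the chain up to $s$, the mean of the smoothed writhe $W_\epsilon[0,\beta]$ is
$$W_\epsilon[0,s]+\int_0^s\phi_{\beta-s}\,ds' ,$$
because $W_\epsilon[s,\beta]$ averages to zero by reflection. This is a martingale in $s$ that starts from zero. Itô's formula gives
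$$\langle W_\epsilon[0,\beta]^2\rangle=\int_0^\beta\langle|\mathbf N_s|^2\rangle\,ds,\qquad\mathbf N_s=\int_0^s\nabla\phi_{\beta-s}\,ds' .$$

Now fix $s$ and condition $\mathbf N_s$ on the tangents in $[s',s]$. The result is the part of its integral over $[s',s]$, plus $\nabla\Phi_{\beta-s,s'}$. As $s'$ decreases from $s$ to $0$, this is a martingale of the reversed diffusion, and it ends at $\mathbf N_s$. By Itô's formula its quadratic variation is $|\nabla\nabla'\Phi_{\beta-s,s'}|^2ds'$, the square being summed over both indices. Adding the mean square of its initial value gives
$$V(\beta)=\lim_{\epsilon\to0}\left[\int_0^\beta\big\langle|\nabla\Phi_{\beta-s,s}|^2\big\rangle_{s'=s}\,ds+\iint_{0<s'<s<\beta}\big\langle|\nabla\nabla'\Phi_{\beta-s,s'}|^2\big\rangle\,ds'ds\right].\tag{18}$$
The first average is over one tangent, with weight $d\nu$. It is local, like Fuller's formula. The second has weight $p_{s-s'}\,d^3x\,d\nu\,d\nu'$.

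We now show that the second term is of order $\beta$ at every force. At $f=0$ the lowest eigenvalue of $H$ is $k^2/3+O(k^4)$. Fourier inversion, dominated by (4), gives
$$\sigma^{3/2}p_\sigma(\mathbf x;\mathbf t,\mathbf t')\to(3/4\pi)^{3/2}\qquad(\sigma\to\infty),\tag{19}$$
uniformly for bounded $\mathbf x$ and all tangents. A force multiplies $p_\sigma$ by $e^{E_0\sigma+fx_z}/u(\mathbf t)u(\mathbf t')$. So $p_\sigma\ge c$ for $|\mathbf x|\le1$ and $\sigma$ in some fixed interval.

Choose a smooth $\xi(\mathbf x)$ supported in this ball, with $\xi(0)=1$. Choose linear functions $g_i(\mathbf t)$ with $\int g_it_j\,d\nu=\delta_{ij}$. Set
$$\zeta=[\mathbf g(\mathbf t)\times\mathbf g(\mathbf t')]\cdot\partial\xi,\qquad\eta=\mathcal A^*\mathcal A'^*\zeta ,$$
where adjoints and inner products refer to $d^3x\,d\nu\,d\nu'$. The mean of $\eta$ over $\mathbf t$ vanishes, since $\int\mathcal L(\cdot)\,d\nu=0$ and $\varepsilon_{ijl}\partial_i\partial_l\xi=0$. So does its mean over $\mathbf t'$. Poincaré's inequality in both tangents then gives
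$$|(\Phi_{a,b},\eta)|^2\le C\int_{|\mathbf x|\le1}|\nabla\nabla'\Phi_{a,b}|^2\,d^3x\,d\nu\,d\nu' .$$

On the other hand, $\mathcal A\mathcal A'\Phi_{a,b}=(e^{a\mathcal A}-1)(e^{b\mathcal A'}-1)K_\epsilon$. From (5) and $|K_\epsilon|\le|\mathbf x|^{-2}$ we have $|e^{a\mathcal A}K_\epsilon|\le C/a$ for $a\ge1$, and likewise for $b$. As $a,b\to\infty$ and $\epsilon\to0$, therefore,
$$(\Phi_{a,b},\eta)\to(K,\zeta)=2\int\frac{\mathbf x\cdot\partial\xi}{|\mathbf x|^3}\,d^3x=-8\pi .$$
The second integrand in (18) is thus at least $c$ on a strip of fixed width, except near the ends of the chain. Hence
$$0<w(f)<\infty\qquad\text{for all }f\ge0.\tag{20}$$
The exact formula (18), with (14) and (20), is our *third main result*. It determines the torsional stiffness from the propagator of a chain with no link constraint.

***Pure twist elasticity:*** At $f=0$ both limits, $\beta\to\infty$ and $\epsilon\to0$, can be taken explicitly. The first term of (18) vanishes, since $\nabla\Phi$ at $\mathbf x=0$, $\mathbf t'=\mathbf t$ is a tangent vector invariant under rotations about $\mathbf t$.

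Only the part of $\mathbf v_a$ perpendicular to $\mathbf k$ enters (17). It has angular momentum $\pm1$ about $\mathbf k$, and in these sectors $-\frac12\Delta\ge1$. It therefore converges at the rate $e^{-a}$, uniformly on the sphere by (1). The limit is $\mathbf v=H^{-1}\mathbf t_T$, where $\mathbf t_T=\mathbf t-(\hat k\cdot\mathbf t)\hat k$. The difference $U_a\mathbf v$ satisfies $HU_a\mathbf v=U_a\mathbf t_T$, so its Laplacian, and hence its gradient, is at most $C(1+k)e^{-a}$.

Write $\mathbf v=\mathbf t_T\,h(\hat k\cdot\mathbf t)$, with $h=\sum_{j\ge1}h_j(k)P_j'$ and $P_j$ the Legendre polynomials. The identity $(2j+1)yP_j'=jP_{j+1}'+(j+1)P_{j-1}'$ turns $H\mathbf v=\mathbf t_T$ into
$$\frac{j(j+1)}2h_j-ik\Big[\frac{j-1}{2j-1}h_{j-1}+\frac{j+2}{2j+3}h_{j+1}\Big]=\delta_{j1}.$$
The decaying solution is fixed by
$$h_1=\cfrac1{1+\cfrac{a_2k^2}{3+\cfrac{a_3k^2}{6+\cdots}}},\qquad a_j=\frac{j^2-1}{4j^2-1}.\tag{21}$$
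Continued fractions of this type were used by Spakowitz and Wang [14] for the Fourier–Laplace transform of the propagator. They also give $G=\int_0^\infty p_\sigma\,d\sigma$. We claim that
$$w(0)=\int d^3x\,\frac{d\Omega}{4\pi}\frac{d\Omega'}{4\pi}\;G(\mathbf x;\mathbf t,\mathbf t')\,|\nabla\nabla'\Phi|^2,\tag{22}$$
where
$$\Phi=-\frac{i}{2\pi^2}\int d^3k\;e^{i\mathbf k\cdot\mathbf x}\;\frac{\mathbf k\cdot(\mathbf t\times\mathbf t')}{k^2}\;h(\hat k\cdot\mathbf t)\,h(\hat k\cdot\mathbf t').\tag{23}$$

To see this, first fix $\epsilon>0$. By the gradient bound, $\nabla\nabla'\Phi_{a,b}$ converges as $a,b\to\infty$, both uniformly and in $L^2(d^3x)$. By (5), the second integrand in (18) is at most $C_\epsilon\min(1,(s-s')^{-3/2})$. Dominated convergence proves (22) for the kernel $K_\epsilon$, and equally for $K_\epsilon-K_{\epsilon'}$.

The bound (14) holds uniformly for these kernels, and $W_\epsilon[0,\ell]$ converges in mean square. So the variance per unit length tends to $w(0)$ for the first kernel and to zero for the second, as $\epsilon,\epsilon'\to0$. Hence the smoothed $\nabla\nabla'\Phi$ converges in mean square with weight $G$.

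It remains to identify the limit with (23). Each of the two components of $\mathbf v$ obeys $\|\nabla v_i\|^2=2\,\mathrm{Re}(t_i,v_i)=\frac23h_1$, and their gradients are orthogonal. Parseval's identity then gives
$$Q\equiv\int d^3x\,\frac{d\Omega}{4\pi}\frac{d\Omega'}{4\pi}\,|\nabla\nabla'\Phi|^2=\frac{64}9\int_0^\infty h_1(k)^2\,dk.\tag{24}$$
This is finite, because $\frac23h_1=\lim_{\ell\to\infty}\langle|J_i|^2\rangle/\ell\le Ck^{-5/6}$ for $k\ge1$, by (6) and isotropy. So the smoothed functions also converge without the weight $G$, to the function defined by (23). The two limits agree almost everywhere where $G>0$, which proves (22).

Equations (5), (19) and (24) also show how nonlocal the stiffness is. The part of (22) that comes from contour separations larger than $\sigma$ is asymptotically
$$2Q\Big(\frac3{4\pi}\Big)^{3/2}\sigma^{-1/2}.\tag{25}$$
This slow decay comes from close contacts between distant parts of the molecule.

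We have extended the $4\pi$ periodic solution of the twisting WLC to the full link, and found the linear torsional response of a long molecule at every force. The divergence met in [4] belongs to the local writhe formula and is absent for the true writhe. Our results concern links of order $\sqrt\beta$. They do not describe plectonemes at a finite density of link, where the thickness of the molecule matters.

Two comparisons remain to be made. The expansion of [3] predicts $w\simeq1/(4\sqrt f)$ at high force, a limit we have not derived from (18). The simulations of [7] correspond to $w(0)=2.85\pm0.03$, and we have not evaluated (22) numerically. At forces between these two, (16) and (18) predict the torsional stiffness from the two persistence lengths alone.
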